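# A short proof of equidistribution in higher codimension for endomorphisms of $\mathbb P^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahn proved that, for a holomorphic endomorphism of $\mathbb P^k$, the normalized pull-backs of a positive closed $(p,p)$-current converge exponentially fast to the Green current, provided the current is smooth near a certain invariant analytic set. We give a short proof that uses no super-potentials, no Green kernel and no estimates on tubes around the critical values. If the map has degree $d$ and its local degrees over the complement of the invariant set are at most $\kappa$, the proof gives the rate $n(\kappa/d)^n$ in every bidegree.

## 1. Introduction

Let $f$ be a holomorphic endomorphism of $X=\mathbb P^k$ of algebraic degree $d\ge2$. Let $\omega=dd^c\log\|x\|$ be the Fubini–Study form, with $\int\omega^k=1$. Fix $1\le p\le k$ and put $q=k-p$. Let $\mathscr C_p$ be the set of positive closed $(p,p)$-currents of mass $1$. The operator $L=d^{-p}f^*$ on $\mathscr C_p$ is the weakly continuous extension of the normalized pull-back of smooth forms [DS07]. The Green current is $T^p=\lim L^n\omega^p$.

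**Theorem 1.** *For every $1<\lambda<d$ there is a proper analytic set $E\subset X$, possibly empty, with $f(E)=E$ and the following property. If $S\in\mathscr C_p$ is smooth in a neighborhood of $E$, there is a constant $C$ such that*
$$|\langle L^nS-T^p,\varphi\rangle|\le C\lambda^{-n}\|\varphi\|_{C^2}$$
*for all $n\ge0$ and all smooth $(q,q)$-forms $\varphi$.*

This is Ahn's theorem [A16, Theorem 1.3], with a prescribed rate. We deduce it from an estimate under the following hypothesis.

> **(H)** $E$ is a proper analytic set with $f(E)\subset E$, $\kappa\ge2$ is an integer, and the local degree of $f$ at $x$ is at most $\kappa$ whenever $f(x)\notin E$.

**Theorem 2.** *Assume (H). If $S\in\mathscr C_p$ is smooth in a neighborhood of $E$, there is a constant $C$ such that*
$$|\langle L^nS-T^p,\varphi\rangle|\le C\,n\,(\kappa/d)^n\,\|\varphi\|_{C^2}$$
*for all $n\ge1$ and all $\varphi$. If $E=\emptyset$, then $C$ is independent of $S$.*

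### Previous results

Dinh and Sibony proved equidistribution in all bidegrees for generic $f$ [DS09, Theorem 5.4.4]. They also proved Theorem 1 for Dirac masses [DS10, Theorem 1.1].

Ahn [A16] treated all $f$ and $p$. His proof uses super-potentials and Green kernel estimates. It regularizes after each of the $n$ iterations, and at each step splits $X$ into three regions. It also needs bounds on the singularities of the critical value hypersurface, and an inductive estimate on tubes around that hypersurface. Ahn later extended this method to currents with bounded super-potentials near $E$ [A18] and to compact Kähler manifolds [A24].

Luo and Vergamini [LV26] prove exponential equidistribution for correspondences under a global multiplicity assumption, with no exceptional set. They use the theory of Hölder super-potentials and a Skoda-type inequality. We do not treat these wider settings.

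### What is new

We regularize $S$ once, at one scale $t$, obtaining a smooth form $S_t$. We then show that
$$|\langle L^n(S_t-\omega^p),\varphi\rangle|\lesssim d^{-n}\log(1/t),\qquad |\langle L^n(S-S_t),\varphi\rangle|\lesssim B^n\,t^{\kappa^{-n}},$$
and choose $t$. The first bound holds because a radial subharmonic function is convex in $\log t$. The second uses that such a function is increasing, together with one integration by parts (Lemma 5).

Lemma 5 replaces the kernel and tube estimates, and it loses nothing in the Hölder exponent. As a result we need only $\kappa<d$, whereas [A16] needs $(40k^2\delta)^{8k}<d$ for a bound $\delta$ on two kinds of multiplicity. To my knowledge Theorem 2 is new for $1<p<k$.

Several ingredients are borrowed.

- Regularization by automorphisms, its subharmonicity, and the inequality $f_*(\omega^m)\le(f_*\omega)^m$ come from [DS09].
- For measures, comparing a Monge–Ampère product with its translates is a known device; see [D+14, §4].
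- Inequality (4) below is a form of [DS10, Corollary 4.4].
- The existence of invariant sets off which local degrees grow slowly is due to Favre and Dinh; see [D09]. We construct them by the kind of Noetherian induction used for the weak dynamical Mordell–Lang theorem [BGT].

We prove all that we need of these. Besides basic facts on currents and finite holomorphic maps, we use only three classical tools:

- the $dd^c$-lemma;
- Bedford–Taylor products of $(1,1)$-currents with continuous potentials;
- the Tarski–Seidenberg theorem, and the fact that a semialgebraic function on $(0,1]$ is $O(s^{-M})$ as $s\to0$, for some $M$ [BCR, §2.2 and Proposition 2.6.1].

### Conventions

Inequalities between currents refer to strong positivity. We use the chordal distance $\operatorname{dist}(x,y)=\|x\wedge y\|/(\|x\|\|y\|)\le1$, with $\operatorname{dist}(x,\emptyset)=1$. For $0<\alpha\le1$, put
$$\|v\|_\alpha=\sup|v|+\sup_{x\ne y}\frac{|v(x)-v(y)|}{\operatorname{dist}(x,y)^\alpha}.$$
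Fibers are always counted with multiplicity.

## 2. Two estimates for regularization

This section involves no dynamics, and its constants depend only on $k$.

Fix a smooth probability measure $\rho$ on the complex $(k+1)\times(k+1)$ matrices, supported in $\{\|A\|\le1/4\}$ and invariant under $A\mapsto e^{i\theta}A$. For $t$ in the disc $\mathbb D=\{|t|<2\}$, let $\tau_{tA}$ be the automorphism of $X$ induced by $I+tA$. For $S\in\mathscr C_p$ put
$$S_t=\int(\tau_{tA})_*S\,d\rho(A)\in\mathscr C_p .$$
Then $S_t$ depends only on $|t|$, and $S_t\to S_0=S$ as $t\to0$.

For fixed $t\ne0$, the map $(A,x)\mapsto(x,\tau_{tA}x)$ is a submersion, so the operator $S\mapsto S_t$ has a smooth kernel. Hence $S_t$ is smooth, and each of its $C^r$ norms is bounded independently of $S$. The $dd^c$-lemma, with its standard estimates, gives
$$S_t-\omega^p=dd^cV_t,\qquad V_t\text{ smooth},\quad\|V_t\|_\infty\le C,\qquad\text{for }t\in\{\tfrac12,1\}.\tag{1}$$

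In the rest of this section, $S\in\mathscr C_p$ is **smooth** and $\Phi$ is a real $(q,q)$-current.

**Lemma 3.** *There is a constant $c$ such that, if $dd^c\Phi\ge-\omega^{q+1}$, then*
$$h(t)=\langle S_t-\omega^p,\Phi\rangle+c|t|^2$$
*is non-decreasing on $[0,1]$ and convex in $\log t$.*

*Proof.* Fix $A$. On $\mathbb D\times X$ consider the submersions $\pi(t,x)=t$ and $\sigma(t,x)=\tau_{tA}(x)$, and regard $S$ as a form in the variable $x$. The smooth function $t\mapsto\langle(\tau_{tA})_*S,\Phi\rangle$ equals $\pi_*(S\wedge\sigma^*\Phi)$. Since $S$ is positive and closed,
$$dd^c\pi_*(S\wedge\sigma^*\Phi)=\pi_*(S\wedge\sigma^*dd^c\Phi)\ge-\pi_*(S\wedge\sigma^*\omega^{q+1})\ge-c\,dd^c|t|^2 .$$
The last step holds because $S$ has mass $1$ and $\sigma^*\omega^{q+1}$ has uniformly bounded coefficients. Averaging over $A$ shows that $h$ is subharmonic. It is also radial, and both assertions follow. ∎

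**Lemma 4.** *If $dd^c\Phi\ge-R$, where $R$ is positive and closed of mass $a>0$, then*
$$|\langle S_t-\omega^p,\Phi\rangle|\le Ca\log(1/t)\qquad\text{for }0<t\le\tfrac12 .$$

*Proof.* We may assume $a=1$. Suppose first that $R=\omega^{q+1}$. Then $dd^c\Phi+\omega^{q+1}$ is positive of mass $1$, so $dd^c\Phi$ has bounded mass. By (1), $h(\frac12)$ and $h(1)$ are bounded. Lemma 3 gives
$$h(\tfrac12)\ \ge\ h(t)\ \ge\ h(\tfrac12)-\big(h(1)-h(\tfrac12)\big)\log_2\frac1{2t},$$
which proves this case.

In general, write $R=\omega^{q+1}+dd^c\Psi$. The first case applies to both $\Psi+\Phi$ and $\Psi$, and we subtract. ∎

The next lemma is the key step.

**Lemma 5.** *Let $\Omega=\omega+dd^cv\ge0$ with $\|v\|_\alpha\le1$. If $\pm dd^c\Phi\le\Omega^{q+1}$, then*
$$|\langle S_t-S,\Phi\rangle|\le Ct^\alpha\qquad\text{for }0<t\le1,$$
*where $C$ does not depend on $\alpha$.*

*Proof.* For $\beta,\beta'\in\mathscr C_1$ with continuous local potentials, put
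$$P(\beta,\beta')=\sum_{j=0}^q\beta^j\wedge\beta'^{\,q-j}.$$
This current is positive and closed. By cohomology, its pairing with any smooth form in $\mathscr C_p$ equals $q+1$. If $\beta'-\beta=dd^cw$ with $w$ continuous, then
$$\beta'^{\,q+1}-\beta^{q+1}=dd^c\big(w\,P(\beta,\beta')\big).\tag{2}$$

Put $\Psi=v\,P(\omega,\Omega)$. Then $dd^c\Psi=\Omega^{q+1}-\omega^{q+1}$, so $dd^c(\Psi\pm\Phi)\ge-\omega^{q+1}$. The inequality $h(t)\ge h(0)$ of Lemma 3, applied to $\Psi\pm\Phi$, gives
$$|\langle S_t-S,\Phi\rangle|\le\langle S_t-S,\Psi\rangle+ct^2.\tag{3}$$
It therefore suffices to show that $|\langle S,\tau^*\Psi-\Psi\rangle|\le Ct^\alpha$ for $\tau=\tau_{tA}$ with $\|A\|\le1/4$.

We have $\tau^*\omega-\omega=dd^cg$ and $\tau^*\Omega-\Omega=dd^cw$, where
$$g(x)=\log\frac{\|x+tAx\|}{\|x\|},\qquad w=g+v\circ\tau-v .$$
Since $|g|\le t$ and $\operatorname{dist}(\tau x,x)\le t$, we have $|w|\le2t^\alpha$. By (2), the current
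$$\Xi=w\,P(\Omega,\tau^*\Omega)-g\,P(\omega,\tau^*\omega)$$
has the same $dd^c$ as $\tau^*\Psi-\Psi$. Since $S-\omega^p$ is the $dd^c$ of a smooth form, it has the same pairing with these two currents. Hence
$$\langle S,\tau^*\Psi-\Psi\rangle=\langle S-\omega^p,\Xi\rangle+\langle\tau_*\omega^p-\omega^p,\Psi\rangle .$$
The first term on the right has modulus at most $2(q+1)(\sup|w|+\sup|g|)\le Ct^\alpha$. The second is $O(t)$, because $\|\tau_*\omega^p-\omega^p\|_\infty\le Ct$ and $\Psi$ has bounded mass. ∎

## 3. A Hölder majorant away from $E$

Assume (H). From now on $n\ge1$, and $B,C\ge1$ denote constants that may change from line to line but never depend on $n$ or $t$.

Let $D_n(y,y')$ be the least $r$ such that the fibers $f^{-n}(y)$ and $f^{-n}(y')$ can be matched bijectively with matched points at distance at most $r$. Put $D_0=\operatorname{dist}$.

**Lemma 6.** *For every compact $K\subset X\setminus E$ there is $B$ such that*
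$$D_n(y,y')\le B^n\operatorname{dist}(y,y')^{\kappa^{-n}}\qquad\text{for }y\in K,\ y'\in X .$$

*Proof. Step 1: the case $n=1$.* Since $K$ is compact and $D_1\le1$, it suffices to treat distinct $y,y'$ very close to a given point $y_0\notin E$. Take a small coordinate ball $U$ centered at $y_0$. Each component $U'$ of $f^{-1}(U)$ is relatively compact in a chart, and is a branched covering of $U$ of degree at most $\kappa$. For a coordinate function $z$ on $U'$, the function
$$Q(y,\xi)=\prod_{x\in U'\cap f^{-1}(y)}(\xi-z(x))$$
is holomorphic on $U\times\mathbb C$.

Let $r=|y-y'|$, and let $\Delta$ be the ball of center $y$ and radius $2r$. For $x\in U'\cap f^{-1}(\Delta)$,
$$|Q(y,z(x))|=|Q(y,z(x))-Q(f(x),z(x))|\le Cr .$$
So $z(x)$ lies in one of at most $\kappa$ discs of radius $Cr^{1/\kappa}$, centered at the roots of $Q(y,\cdot)$. This holds for every coordinate, so each connected component of $f^{-1}(\Delta)$ has diameter at most $Cr^{1/\kappa}$. Each component is a branched covering of $\Delta$, so it contains equally many points of the two fibers. Thus $D_1(y,y')\le Cr^{1/\kappa}$.

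*Step 2: the constant grows polynomially near $E$.* By Step 1, the non-increasing function
$$\gamma(s)=\sup\Big\{\frac{D_1(y,y')^\kappa}{\operatorname{dist}(y,y')}:\ \operatorname{dist}(y,E)\ge s,\ y'\ne y\Big\}$$
is finite on $(0,1]$, with the convention $\sup\emptyset=0$.

It is also semialgebraic. To see this, identify $X$ with the real algebraic set of rank one orthogonal projections. Then $f$, $\operatorname{dist}$ and $E$ are semialgebraic, the last by Chow's theorem. The tuples $(y,x_1,\dots,x_{d^k})$ that list a fiber form the closure of the set where $f(x_i)=y$ for all $i$ and the $x_i$ are distinct. By Tarski–Seidenberg, $D_1$ and $\gamma$ are semialgebraic.

Hence $\gamma(s)\le Cs^{-M}$ for some $M\ge0$, and so
$$D_1(y,y')\le C\operatorname{dist}(y,E)^{-M}\operatorname{dist}(y,y')^{1/\kappa}\qquad\text{for }y\notin E,\ y'\in X.\tag{4}$$

*Step 3: iteration.* Let $\Lambda\ge1$ be a Lipschitz constant for $f$. Since $f(E)\subset E$, the points of $f^{-j}(K)$ are at distance at least $\Lambda^{-j}\operatorname{dist}(K,E)$ from $E$. Applying (4) to each matched pair at level $j$ gives
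$$D_{j+1}(y,y')\le B^nD_j(y,y')^{1/\kappa}\qquad\text{for }0\le j<n .$$
Since $\sum_{j\ge0}\kappa^{-j}\le2$, we obtain $D_n\le B^{2n}D_0^{\kappa^{-n}}$. ∎

**Lemma 7.** *For every compact $K\subset X\setminus E$ there are a constant $B$ and currents $\Omega_n=\omega+dd^cv_n\ge0$ on $X$ such that $\|v_n\|_{\kappa^{-n}}\le1$ and*
$$f^n_*(\omega^{q+1})\le B^n\,\Omega_n^{q+1}\quad\text{in a neighborhood of }K .$$

*Proof.* Write $\omega=d^{-1}f^*\omega+dd^c\psi$ with $\psi$ smooth. Then
$$\omega=d^{-n}(f^n)^*\omega+dd^c\psi_n,\qquad\psi_n=\sum_{j=0}^{n-1}d^{-j}\psi\circ f^j .$$
The function $\psi_n$ is $B^n$-Lipschitz, and $|\psi_n|\le b:=2\sup|\psi|$. Let $u_n(y)$ be the average of $\psi_n$ over $f^{-n}(y)$. Then $u_n$ is continuous, $|u_n|\le b$, and
$$d^{-n}\omega+dd^cu_n=d^{-kn}f^n_*\omega\ge0 .$$

Fix a smooth function $\theta$ equal to $b$ on an open neighborhood $O$ of $E$ and to $-b$ near $K$. Put $w_n=\max(u_n,\theta)$. Then $dd^cw_n\ge-C\omega$, because $u_n$ and $\theta$ both satisfy this inequality. Moreover $w_n=u_n$ near $K$, and $w_n=\theta$ on $O$.

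We have $\|w_n\|_{\kappa^{-n}}\le B^n$. For two points of $O$, the Hölder bound follows from $w_n=\theta$. For any other pair, it follows from Lemma 6 applied to $X\setminus O$, together with the Lipschitz bounds on $\psi_n$ and $\theta$.

Put $v_n=B^{-n}w_n$ with $B$ large. Then $\Omega_n\ge0$ on $X$, and $f^n_*\omega\le d^{kn}B^n\Omega_n$ near $K$. At points near $K$ that are not critical values of $f^n$, the local inverse branches $g_i$ of $f^n$ give
$$f^n_*(\omega^{q+1})=\sum_i(g_i^*\omega)^{q+1}\le\Big(\sum_ig_i^*\omega\Big)^{q+1}\le\big(d^{kn}B^n\Omega_n\big)^{q+1}.$$
The left side puts no mass on the critical values, since their preimage has Lebesgue measure zero. The right side is positive. So the inequality holds on a full neighborhood of $K$, and it remains to enlarge $B$. ∎

## 4. Proof of Theorem 2

It suffices to treat smooth $S$, with a constant that depends on $S$ only through a neighborhood $W$ of $E$ and a bound for $\|S\|_{C^1(W)}$. Indeed, for general $S$ the smooth forms $S_s$ converge to $S$ as $s\to0$ and stay bounded in $C^1$ on a fixed neighborhood of $E$. The estimate passes to the limit because $L^n$ is continuous. If $E=\emptyset$, take $W=\emptyset$.

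Let $\varphi$ be real with $\|\varphi\|_{C^2}\le1$, and put $\Phi_n=d^{-pn}f^n_*\varphi$. Then
$$\langle L^nS-T^p,\varphi\rangle=\langle L^n\omega^p-T^p,\varphi\rangle+\langle S_t-\omega^p,\Phi_n\rangle+\langle S-S_t,\Phi_n\rangle.\tag{5}$$
We have $\pm\varphi\le C\omega^q$ and $\pm dd^c\varphi\le C\omega^{q+1}$, and $f^n_*(\omega^m)$ has mass $d^{(k-m)n}$. So $\Phi_n$ has bounded mass, and
$$\pm dd^c\Phi_n\le R_n:=Cd^{-pn}f^n_*(\omega^{q+1}),\tag{6}$$
where $R_n$ is positive and closed of mass $Cd^{-n}$.

**First term of (5).** Write $L\omega^p-\omega^p=dd^cV$ with $V$ smooth. By (6),
$$\langle L^{j+1}\omega^p-L^j\omega^p,\varphi\rangle=\langle V,dd^c\Phi_j\rangle=O(d^{-j}).$$
Summing over $j\ge n$ shows that the first term is $O(d^{-n})$.

**Second term.** By (6) and Lemma 4, its modulus is at most $Cd^{-n}\log(1/t)$.

**Third term.** Fix a smooth function $\chi$ with compact support in $W$ and equal to $1$ near $E$. There is $0<t_0\le\frac12$, depending only on $\chi$ and $W$, such that $\|\chi(S-S_t)\|_\infty\le Ct$ for $t\le t_0$. Hence
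$$|\langle S-S_t,\chi\Phi_n\rangle|\le Ct .$$

The remaining part
$$\Phi_n'=(1-\chi)\Phi_n=d^{-pn}f^n_*\big((1-\chi\circ f^n)\varphi\big)$$
is supported in the compact set $K=\operatorname{supp}(1-\chi)\subset X\setminus E$. Composition with $f$ is a bounded operator on $C^2(X)$, so $\|(1-\chi\circ f^n)\varphi\|_{C^2}\le B^n$. Therefore $\pm dd^c\Phi_n'\le B^nf^n_*(\omega^{q+1})$.

After enlarging $B$, Lemma 7 gives $\pm dd^c\Phi_n'\le B^n\Omega_n^{q+1}$ near $K$. This also holds off $K$, where the left side vanishes. Lemma 5, applied to $B^{-n}\Phi_n'$, yields
$$|\langle S-S_t,\Phi_n'\rangle|\le CB^nt^{\kappa^{-n}}.$$

**Conclusion.** For $0<t\le t_0$ we have shown that
$$|\langle L^nS-T^p,\varphi\rangle|\le Cd^{-n}\log(1/t)+CB^nt^{\kappa^{-n}}.$$
We may assume $B\ge1/t_0$. Take $t=(Bd)^{-n\kappa^n}$. The right side is then at most $Cn\kappa^nd^{-n}$. ∎

## 5. The exceptional set and the proof of Theorem 1

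We no longer assume (H).

**Lemma 8.** *Let $Z\subset X$ be a proper analytic set and let $\varepsilon>0$. There are a proper analytic set $E$ with $f(E)=E$ and a constant $b$ such that*
$$\#\{0\le j<n:\ f^j(x)\in Z\}\le\varepsilon n+b\qquad\text{whenever }f^n(x)\notin E .$$

*Proof.* We argue by induction on $\dim Z$, starting with $Z=\emptyset$. The statement for all $\varepsilon$ is preserved by finite unions, so we may assume that $Z$ is irreducible.

Suppose that $f^\ell(Z)\subset Z$ for some $\ell\ge1$. Then $f^\ell(Z)=Z$, because $f$ is finite. Take $E=Z\cup f(Z)\cup\dots\cup f^{\ell-1}(Z)$. An orbit segment that ends outside $E$ never visits $Z$.

Otherwise, fix an integer $m\ge2/\varepsilon$. The analytic set
$$Z'=Z\cap\big(f^{-1}(Z)\cup\dots\cup f^{-m}(Z)\big)$$
has smaller dimension than $Z$. Take the set $E$ given by induction for $Z'$ and $\varepsilon/2$. Two visits to $Z\setminus Z'$ are more than $m$ steps apart, so there are at most $\varepsilon n/2+1$ such visits. Adding the visits to $Z'$ gives the result. ∎

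*Proof of Theorem 1.* Choose $\varepsilon>0$ with $d^{k\varepsilon}<d/\lambda$, and apply Lemma 8 to the critical set $Z$ of $f$. The local degree of $f$ is $1$ off $Z$ and at most $d^k$ on $Z$, and local degrees multiply under composition. So $f^N$ has local degree at most $d^{k(\varepsilon N+b)}$ at $x$ whenever $f^N(x)\notin E$. For large $N$, the map $f^N$ therefore satisfies (H) with an integer $\kappa<(d/\lambda)^N$.

The map $f^N$ has degree $d^N$ and Green current $T^p$. For $0\le r<N$, the current $L^rS$ is smooth near $E$, because $f^r(E)=E$. Theorem 2, applied to $f^N$ and these $N$ currents, gives for $m\ge1$
$$|\langle L^{mN+r}S-T^p,\varphi\rangle|\le Cm\,(\kappa/d^N)^m\|\varphi\|_{C^2}\le C\lambda^{-(mN+r)}\|\varphi\|_{C^2}.$$
The cases $n<N$ are absorbed into the constant. ∎

## 6. Remarks

**Ahn's exceptional set.** Let $\kappa_{-n}(y)$ be the largest local degree of $f^n$ on $f^{-n}(y)$, and put $E_\lambda=\{\lim_n\kappa_{-n}^{1/n}\ge d/\lambda\}$. By [D09] and [DS10, §3], this is a proper invariant analytic set, and $\kappa_{-N}<(d/\lambda)^N$ off $E_\lambda$ for some $N$, hence for all its multiples. The proof above therefore gives Theorem 1 with $E=E_\lambda$. The set used in [A16] is the union of one such $E_\lambda$ with a second analytic set, so the conclusion holds for that set too.

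**Empty exceptional set.** If all local degrees of some iterate $f^N$ are less than $d^N$, Theorem 2 gives exponential convergence uniformly on $\mathscr C_p$. The strict inequality cannot be relaxed in general, as $f(z)=z^d$ on $\mathbb P^1$ and $S=\delta_0$ show.

## References

[A16] T. Ahn, *Equidistribution in higher codimension for holomorphic endomorphisms of $\mathbb P^k$*, Trans. Amer. Math. Soc. 368 (2016), 3359–3388; arXiv:1303.4495.

[A18] T. Ahn, *Local regularity of super-potentials and equidistribution of positive closed currents on $\mathbb P^k$*, Math. Ann. 371 (2018); arXiv:1607.03988.

[A24] T. Ahn, *Inverse images of positive closed currents under holomorphic endomorphisms of compact Kähler manifolds*, arXiv:2405.00607.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BGT] J. P. Bell, D. Ghioca, T. J. Tucker, *The dynamical Mordell–Lang problem*, arXiv:1401.6659.

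[D+14] J.-P. Demailly, S. Dinew, V. Guedj, H. H. Pham, S. Kołodziej, A. Zeriahi, *Hölder continuous solutions to Monge–Ampère equations*, J. Eur. Math. Soc. 16 (2014); arXiv:1112.1388.

[D09] T.-C. Dinh, *Analytic multiplicative cocycles over holomorphic dynamical systems*, Complex Var. Elliptic Equ. 54 (2009), 243–251.

[DS07] T.-C. Dinh, N. Sibony, *Pull-back of currents by holomorphic maps*, Manuscripta Math. 123 (2007), 357–371.

[DS09] T.-C. Dinh, N. Sibony, *Super-potentials of positive closed currents, intersection theory and dynamics*, Acta Math. 203 (2009), 1–82.

[DS10] T.-C. Dinh, N. Sibony, *Equidistribution speed for endomorphisms of projective spaces*, Math. Ann. 347 (2010), 613–626.

[LV26] M. Luo, M. Vergamini, *Green currents of holomorphic correspondences on compact Kähler manifolds*, arXiv:2603.06093.
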